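\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pred}{\hat{o}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Learning-Augmented Facility Location:\\ Consistency and Robustness from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we revisit strategyproof facility location in the Euclidean plane when the designer holds a prediction of the optimal location. Agrawal, Balkanski, Gkatzelis, Ou, and Tan showed that adding $cn$ copies of the prediction to the $n$ reports and returning the coordinatewise median is $\sqrt{2c^2+2}/(1+c)$-consistent and $\sqrt{2c^2+2}/(1-c)$-robust for the utilitarian social cost. Their proof locates the worst-case instances through a long sequence of transformations. We give a self-contained proof of both tight bounds, for every $n$ and every $c\in[0,1)$, that takes about a page. It rests on one application of the Cauchy--Schwarz inequality to a mixture of the $\ell_1$ and $\ell_2$ norms. The resulting inequality yields consistency and, with its two arguments exchanged, robustness.
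\end{abstract}

\section{Introduction}

A mechanism designer often has a forecast of the outcome that she ought to choose, but no assurance that the forecast is right. Learning-augmented mechanism design therefore judges a mechanism by two approximation ratios: its \emph{consistency}, which applies when the prediction is correct, and its \emph{robustness}, which applies to every prediction.

One of the founding results of this area concerns placing a facility in $\R^2$ so as to minimize its average distance from $n$ strategic agents. \citet{ABGOT24} proposed the Coordinatewise Median with Predictions (CMP) mechanism, which treats the predicted location as $cn$ additional reports, and they determined its consistency and robustness exactly. The mechanism is simple, but its analysis is not. It introduces three families of structured instances and uses more than a dozen lemmas to move an arbitrary instance into the last of them, keeping track of the optimum and of the mechanism's output as the agents move. By contrast, the case $c=0$ has a well-known one-line proof. This raises the following question:

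\begin{center}
\textit{Is there a comparably direct proof of the tight bounds for every value of $c$?}
\end{center}

\subsection{Our results}

We give such a proof (Theorem~\ref{thm:main}). Consider the axis-parallel rectangle spanned by the output of the mechanism and the optimal location. We assign each agent to a corner of this rectangle, according to the quadrant around the output in which she lies. The corner splits her displacement from the optimum into two parts, and we bound a weighted sum of their lengths, measuring one part in $\ell_2$ and the other in $\ell_1$ (Lemma~\ref{lem:mixed}).

\vspace{5pt}
\textbf{Consistency.} Here the part between the corner and the optimum is measured in $\ell_1$. The remaining error term separates over the two coordinates, and its sum over the agents is nonpositive by the definition of a median.

\vspace{5pt}
\textbf{Robustness.} Here the same part is measured in $\ell_2$. An identity on the four corners of the rectangle again separates the error term over the coordinates, and we conclude in the same way.

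\vspace{5pt}
The proof does not move any agent, uses no calculus, and relies on no earlier result about the mechanism. For completeness, we also verify the tight instances of \citet{ABGOT24} and recover their bound in terms of the prediction error. Their results on the egalitarian cost and their lower bound against other mechanisms do not depend on the instance transformations, and we do not revisit them.

\subsection{Related work}

\noindent
\textbf{Learning-augmented mechanisms.}
The consistency and robustness measures come from \citet{LV18}, and were brought to mechanism design by \citet{ABGOT24} and \citet{XL22}. The instance transformations of \citet{ABGOT24} build on those that \citet{GH23} developed for the median without predictions. \citet{SX25} follow the same route for weighted agents, and \citet{Barak26} invokes the CMP bounds in analyzing a randomly rotated version of the mechanism. We are not aware of an earlier proof of the tight planar bounds that avoids these transformations.

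\vspace{5pt}
\noindent
\textbf{Analyses of the coordinatewise median.}
Without predictions, the $\sqrt2$ bound follows by comparing the $\ell_1$ and $\ell_2$ norms \citep{Meir19}. The work closest to our argument is that of \citet{GJ25}, who analyze the median and CMP in $\R^d$. They bound each agent's contribution in terms of the signs of her coordinates and then solve a relaxed optimization problem. This gives dimension-independent constants, which are larger than the planar ones. The agent-by-agent accounting that we use is theirs, and our estimate~\eqref{eq:robust-agent} is, after rescaling, the Euclidean case of a bound that they derive from local optimality conditions. \citet{Hastings26} obtains tight planar bounds for $p$-norm social costs, without predictions, by pairing agents in opposite quadrants, and our identity~\eqref{eq:corners} expresses a similar cancellation. Finally, the use of the triangle inequality to absorb a fraction of arbitrary points is familiar from robustness bounds for the geometric median \citep{BGT24,Barak26}. What we add is the mixed-norm inequality, which makes the consistency bound tight, and the linear form of the cancellation, which leaves no optimization problem to solve.

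\section{Preliminaries}\label{sec:prelims}

An instance consists of the preferred locations $P=(p_1,\dots,p_n)$ of $n$ agents, where $p_i=(x_i,y_i)\in\R^2$, and a prediction $\pred\in\R^2$. We write $\norm{\cdot}$ for the Euclidean norm and $\norm{\cdot}_1$ for the $\ell_1$ norm, so $\norm{v}\leq\norm{v}_1$ for all $v$. The utilitarian social cost of a location $q$ is
\[
C^u(q,P)=\frac1n\sum_{i=1}^n\norm{p_i-q},
\]
and $o=o(P)$ denotes a location that minimizes it. A mechanism is \emph{$\alpha$-consistent} if its output costs at most $\alpha\, C^u(o,P)$ whenever $\pred=o$. It is \emph{$\beta$-robust} if its output costs at most $\beta\, C^u(o,P)$ for every $\pred$.

The CMP mechanism has a confidence parameter $c\in[0,1)$, with $cn$ an integer. It forms a multiset $P'$ of $cn$ copies of $\pred$ and returns the point $f=f(P,\pred,c)$ whose coordinates are the medians of the corresponding coordinates of $P\cup P'$, taking the lower median in case of a tie. It is deterministic and anonymous. It is also strategyproof, since a misreport cannot bring either median closer to the agent's true coordinate. Our proof of the consistency and robustness bounds uses only the following property of medians:
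\begin{equation}\label{eq:median}
\parbox{0.8\textwidth}{\itshape Each open half-plane bounded by a horizontal or vertical line through $f$ contains at most $(1+c)n/2$ points of $P\cup P'$, counted with multiplicity.}
\end{equation}
These bounds therefore hold under any tie-breaking rule. Throughout, we let
\[
K=\sqrt{(1+c)^2+(1-c)^2}=\sqrt{2c^2+2}.
\]

\section{Minimizing the utilitarian social cost}

We start with the case $c=0$, and then prove the main theorem in Section~\ref{sec:cmp}. Section~\ref{sec:error} treats inexact predictions, and Section~\ref{sec:lemma} proves the one inequality on which the analysis depends.

\subsection{Warm-up: ignoring the prediction}

If $c=0$, then $f$ minimizes the sum of $\ell_1$ distances to the agents. This gives the classical argument \citep{Meir19}
\[
\sum_i\norm{p_i-f}~\leq~\sum_i\norm{p_i-f}_1~\leq~\sum_i\norm{p_i-o}_1~\leq~\sqrt2\sum_i\norm{p_i-o}.
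\]
The last step costs a factor of $\sqrt2$ however much weight the prediction receives, so this argument cannot give a consistency below $\sqrt2$. The remedy is to measure only part of the vector $p_i-o$ in the $\ell_1$ norm.

\subsection{The consistency and robustness of CMP}\label{sec:cmp}

We call two vectors $u,v\in\R^2$ \emph{aligned} if $u_1v_1\geq0$ and $u_2v_2\geq0$. The following lemma, proved in Section~\ref{sec:lemma}, replaces the last step of the warm-up.

\begin{lemma}\label{lem:mixed}
For any $c\in[0,1)$ and any aligned vectors $u,v\in\R^2$,
\[
(1+c)\norm{u}+(1-c)\norm{v}_1~\leq~K\norm{u+v}.
\]
\end{lemma}

We now prove the two guarantees. The proof never uses the optimality of $o$, so we compare the output with an arbitrary point.

\begin{theorem}\label{thm:main}
For any $c\in[0,1)$, any instance $(P,\pred)$, and any $q\in\R^2$, the output $f$ of CMP satisfies
\[
C^u(f,P)\leq\frac{K}{1+c}\,C^u(\pred,P)
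\qquad\text{and}\qquad
C^u(f,P)\leq\frac{K}{1-c}\,C^u(q,P).
\]
In particular, CMP is $\frac{\sqrt{2c^2+2}}{1+c}$-consistent and $\frac{\sqrt{2c^2+2}}{1-c}$-robust for the utilitarian objective.
\end{theorem}

\begin{proof}
For the first bound, set $q=\pred$. Translations and reflections in the axes preserve both distances and property~\eqref{eq:median}, so we may assume that $f=(0,0)$ and $q=(a,b)$ with $a,b\geq0$. Assign to each agent $i$ two signs and a corner of the rectangle $[0,a]\times[0,b]$:
\[
\sigma_i=\begin{cases}+1&\text{if }x_i>0,\\-1&\text{if }x_i\leq0,\end{cases}
\qquad
\tau_i=\begin{cases}+1&\text{if }y_i>0,\\-1&\text{if }y_i\leq0,\end{cases}
\qquad
z_i=\Big(\frac{1+\sigma_i}{2}\,a,\ \frac{1+\tau_i}{2}\,b\Big).
\]
The vectors $p_i-z_i$ and $z_i-q$ sum to $p_i-q$, and they are aligned. Indeed, if $\sigma_i=+1$ then the first coordinate of $z_i-q$ is zero, and otherwise their first coordinates are $x_i\leq0$ and $-a\leq0$. The same reasoning applies to the second coordinates.

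\vspace{5pt}
\noindent\emph{Consistency.} The triangle inequality, followed by Lemma~\ref{lem:mixed} with $u=p_i-z_i$ and $v=z_i-q$, gives
\begin{align*}
(1+c)\norm{p_i}
&\leq(1+c)\norm{p_i-z_i}+(1+c)\norm{z_i}_1\\
&\leq K\norm{p_i-q}+(1+c)\norm{z_i}_1-(1-c)\norm{z_i-q}_1\\
&=K\norm{p_i-q}+a(\sigma_i+c)+b(\tau_i+c).
\end{align*}
The equality holds because the first coordinate contributes $(1+c)a$ if $\sigma_i=+1$ and $-(1-c)a$ if $\sigma_i=-1$, and likewise for the second. If $a>0$, then all $cn$ copies of $\pred=q$ lie in the half-plane $x>0$. By~\eqref{eq:median}, at most $(1-c)n/2$ agents lie there, that is, $\sum_i(\sigma_i+c)\leq0$. Thus $a\sum_i(\sigma_i+c)\leq0$ whether or not $a=0$, and similarly $b\sum_i(\tau_i+c)\leq0$. Summing over the agents proves the first bound.

\vspace{5pt}
\noindent\emph{Robustness.} The triangle inequality, followed by Lemma~\ref{lem:mixed} with $u=z_i-q$ and $v=p_i-z_i$, gives
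\begin{align}
(1-c)\norm{p_i}
&\leq(1-c)\norm{p_i-z_i}_1+(1-c)\norm{z_i}\notag\\
&\leq K\norm{p_i-q}+(1-c)\norm{z_i}-(1+c)\norm{z_i-q}.\label{eq:robust-agent}
\end{align}
Define $s,t$ by $s+t=\norm{q}$ and $s-t=a-b$. Both are nonnegative, since $|a-b|\leq\norm{q}$. Then
\begin{equation}\label{eq:corners}
\norm{z_i}-\norm{z_i-q}=s\sigma_i+t\tau_i,
\end{equation}
because the two sides equal $\pm\norm{q}$ when $(\sigma_i,\tau_i)=\pm(1,1)$ and $\pm(a-b)$ when $(\sigma_i,\tau_i)=\pm(1,-1)$. Also, $\norm{z_i}+\norm{z_i-q}\geq\norm{q}=s+t$. Substituting these two facts into~\eqref{eq:robust-agent}, we get
\[
(1-c)\norm{p_i}~\leq~K\norm{p_i-q}+s(\sigma_i-c)+t(\tau_i-c).
\]
By~\eqref{eq:median}, at most $(1+c)n/2$ agents have $x_i>0$, that is, $\sum_i(\sigma_i-c)\leq0$. Similarly, $\sum_i(\tau_i-c)\leq0$. Summing over the agents proves the second bound.
\end{proof}

Neither constant can be lowered. The following instances are those of \citet{ABGOT24}, rescaled so that one calculation covers both.

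\begin{lemma}\label{lem:tight}
If $(1+c)n/4$ and $(1-c)n/4$ are integers, then CMP has ratio exactly $K/(1+c)$ on some instance with a correct prediction, and ratio exactly $K/(1-c)$ on some instance with an incorrect one.
\end{lemma}

\begin{proof}
For $\theta\in\{-c,c\}$, place $(1+\theta)n/2$ agents at $q=(0,1+\theta)$ and $(1-\theta)n/4$ agents at each of the points $(\pm(1-\theta),0)$, which are at distance $K$ from $q$. The unit vectors from $q$ to the latter agents have a sum of length $(1-\theta)(1+\theta)n/(2K)$. This is at most the number of agents at $q$, since $1-\theta\leq K$, so $q$ is optimal by convexity.

Take $\pred=q$ for the first claim, with $\theta=-c$, and $\pred=(0,0)$ for the second, with $\theta=c$. In both cases, half of $P\cup P'$ lies on the $x$-axis and the other half lies at $q$, so $f=(0,0)$. Hence $C^u(f,P)=K^2/2$ and $C^u(q,P)=(1-\theta)K/2$, and the ratio is $K/(1-\theta)$.
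\end{proof}

\subsection{Approximation as a function of the prediction error}\label{sec:error}

If the optimal cost is zero, then CMP is optimal by Theorem~\ref{thm:main}. Otherwise, the prediction error is defined as $\eta=\norm{\pred-o}/C^u(o,P)$. The bound of \citet{ABGOT24} in terms of $\eta$ follows from Theorem~\ref{thm:main} by their short argument, which we recall.

\begin{theorem}
On any instance with prediction error $\eta$, the approximation ratio of CMP for the utilitarian objective is at most $\min\big\{\frac{K}{1+c}+\eta,\ \frac{K}{1-c}\big\}$.
\end{theorem}

\begin{proof}
The second term is the robustness bound. For the first, note that changing each entry of a list by at most $\delta$ changes its lower median by at most $\delta$. Applying this to each coordinate gives $\norm{f(P,\pred,c)-f(P,o,c)}\leq\norm{\pred-o}$. By the triangle inequality and the consistency bound,
\[
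C^u(f(P,\pred,c),P)~\leq~C^u(f(P,o,c),P)+\norm{\pred-o}~\leq~\Big(\frac{K}{1+c}+\eta\Big)C^u(o,P).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mixed}}\label{sec:lemma}

\begin{proof}
Since $u$ and $v$ are aligned, we may reflect in the axes and assume that both have nonnegative coordinates. Choose a unit vector $e$ with $\langle e,u\rangle=\norm{u}$, and define $w\in\R^2$ by
\[
w_j=\max\{(1+c)e_j,\ 1-c\},\qquad j=1,2.
\]
Then $\langle w,u\rangle\geq(1+c)\norm{u}$ and $\langle w,v\rangle\geq(1-c)\norm{v}_1$. By the Cauchy--Schwarz inequality, it suffices to show that $\norm{w}\leq K$. Both coordinates of $w$ lie in $[1-c,1+c]$, so if one of them equals $1-c$, then $\norm{w}^2\leq(1-c)^2+(1+c)^2=K^2$. Otherwise $w=(1+c)e$, and $\norm{w}=1+c\leq K$.
\end{proof}

\section{Conclusion and Future Directions}

The consistency and robustness of CMP are two applications of one inequality, which also explains why the two ratios share the numerator $\sqrt{2c^2+2}$. The plane enters the argument in two places: the bound on $\norm{w}$ in Lemma~\ref{lem:mixed}, and the identity~\eqref{eq:corners} for the corners of a rectangle. It would be interesting to find counterparts of these two steps that give the exact guarantees of CMP in each fixed dimension $d\geq3$, complementing the dimension-independent bounds of \citet{GJ25}.

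\end{document}
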